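# Certified volumes of high-dimensional basins of attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a Monte Carlo method for the volume of a high-dimensional body that needs equilibrium samples only from the unbiased ensemble. Its error bound holds for every shape. Its cost is provably polynomial whenever the body contains a convex subset that is not too thin and holds an inverse-polynomial fraction $\gamma$ of the volume. This subset need not be known, and the rest of the body is arbitrary. Relative accuracy $\varepsilon$ takes $O(1/\gamma\varepsilon^2)$ uniform points in any dimension, and we show that this number is optimal. The method centres the harmonic biases on noisy copies of a random point and obtains the volume from an exact time-reversal identity. As consequences, we obtain polynomial volume algorithms for star-shaped bodies without an oracle for their kernel, and for a class of basins known only through a membership oracle and the starting point of one random quench.

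## Introduction

A system is released from a random configuration and allowed to relax. What is the chance that it ends in a specified state, and when can we trust a computed answer? The chance is proportional to the volume of that state's basin of attraction. Such volumes determine the entropy of jammed packings [1] and the robustness of synchronised networks [2]. In high dimensions they are far too small to measure by counting hits.

Martiniani, Schrenk, Stevenson, Wales and Frenkel [3] treated this as a free-energy problem. As in the Einstein-crystal method [4], they tether a series of replicas to the minimum with harmonic springs. They then combine the replicas with the multistate Bennett acceptance ratio (MBAR) [5]. Recent basin measurements follow the same scheme [6]. The estimate and its error bar both presuppose that every replica is in equilibrium, and no bound on the cost is given.

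Rigorous results cover much less. The volume of a convex body in $n$ dimensions can be estimated in polynomial time [7], at present with $\tilde O(n^3/\varepsilon^2)$ membership tests [8]. Chandrasekaran, Dadush and Vempala [9] handle star-shaped bodies with a large kernel (the set of points that see the whole body), given a second oracle for the kernel. Unions of convex bodies can be handled given separate access to each piece [10]. For smooth densities, annealing bounds are known in terms of the transport cost of the annealing path [11], which need not be polynomial.

Vempala and Wibisono [12] recently showed how to *sample* a much wider class of non-convex bodies from a warm start. Passing from samples to a volume is a separate problem. Polynomially many uniform points alone do not determine the volume even of a convex body [13], and adding a bias can create a bottleneck where there was none.

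In this Letter we show that uniform points and a single membership oracle suffice for any body with a large convex subset. This class contains the convex bodies, star-shaped bodies and unions above. To our knowledge, no polynomial bound was known for it. Complete proofs are in the Supplemental Material (SM).

## Computing volumes from excursions

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a measurable set of volume $V>0$ inside the ball of radius $R$ about the origin. An exact oracle reports whether a point lies in $\Omega$. For now we also assume access to independent uniform points of $\Omega$. These are what the unbiased replica of Ref. [3] is meant to supply.

We draw one uniform point $X$, the *anchor*, and an independent standard Brownian motion $B_t$ in $\mathbb R^n$. For couplings $0=k_0<k_1<\dots<k_J=s^{-2}$ we set $q_0=1$ and

$$
c_j=X+\frac{B_{k_j}}{k_j},\qquad q_j(x)=e^{-k_j|x-c_j|^2/2},\qquad Z_j=\int_\Omega q_j\,dx .\tag{1}
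$$

Thus $Z_0=V$, and the centre of each spring is displaced from the anchor by a typical thermal fluctuation. This family of measures is Eldan's stochastic localisation [14].

One walker moves through the levels by simulated tempering [15], regenerating at a reference state $\circ$ in the spirit of Ref. [16]. Its other states are pairs $(j,x)$ with $x\in\Omega$. Given positive weights $\zeta_j$, with $\zeta_J=(2\pi s^2)^{n/2}$, it makes one of three equally likely moves.

1. Draw $z\sim\mathcal N(x,s^2I)$, then draw $x'$ from the Gaussian proportional to $q_j(x')e^{-|x'-z|^2/2s^2}$. Move to $(j,x')$ if $x'\in\Omega$. This is a single trial of the proximal sampler [17].
2. Propose $j\to j-1$, rejecting if $j=0$.
3. Propose $j\to j+1$. If $j=J$, go to $\circ$.

A proposed change $j\to i$ is accepted with probability $\min\{1,q_i(x)\zeta_j/q_j(x)\zeta_i\}$. From $\circ$, with probability $1/3$, the walker draws $x\sim\mathcal N(c_J,s^2I)$ and moves to $(J,x)$ if $x\in\Omega$. Otherwise it stays. Every move obeys detailed balance for

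$$
\mu(\circ)=1,\qquad \mu(j,dx)=q_j(x)\,dx/\zeta_j .
$$

Let $\tau\ge1$ be the first time the walker is at $\circ$. An *excursion* starts at $\circ$ and stops at time $\min(\tau,L)$, where $L$ is a fixed cutoff. Let $N_j$ count its visits to level $j$. Reversing paths gives, for any state $\xi\neq\circ$,

$$
P_\circ(\xi_t\in d\xi,\ \tau>t)=\mu(d\xi)\,P_\xi(\tau=t).
$$

Summing over $t\le L$, we find

$$
\zeta_j\,\mathbb E N_j=\int_\Omega q_j(x)\,P_{(j,x)}(\tau\le L)\,dx\ \le\ Z_j .\tag{2}
$$

Write $U=\mathbb EN_0$. Let $H$ be the probability that a walker started at level $0$, from a fresh uniform point, reaches $\circ$ within $L$ steps. If $H>0$, Eq. (2) at $j=0$ reads

$$
V=\zeta_0\,\frac{U}{H}.\tag{3}
$$

This identity belongs to the family of two-sided free-energy estimators [18]. It is exact for every body, anchor, cutoff and choice of weights. Both $U$ and $H$ are means of independent bounded trials, so their error bars involve no equilibration time.

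We tune the weights beforehand with a rule of Wang–Landau type [19]. After each training excursion,

$$
\zeta_j\leftarrow\zeta_j\Big(1+\frac{N_j-1}{L}\Big),\qquad j<J.\tag{4}
$$

We train $O(1/\gamma)$ anchors, select one by its measured value of $\zeta_0U$, and measure $H$ for that anchor. The SM gives all parameters.

**Main result.** *Given $0<r\le R$ and $\gamma,\varepsilon\in(0,1)$, the method uses $O(1/\gamma\varepsilon^2)$ uniform points and an expected number*

$$
\tilde O\!\left[\frac{R^2}{r^2}\left(\frac{n^5}{\gamma^2}+\frac{n^4}{\gamma^3\varepsilon^2}\right)\right]\tag{5}
$$

*of steps. Each step costs at most one oracle call and $\tilde O(n)$ real arithmetic operations. The output is either a number $\hat V$ or "undecided".*

**(A)** *For every $\Omega$, the probability of returning a number with $|\hat V-V|>\varepsilon V$ is at most $0.02$.*

**(B)** *Suppose $\Omega$ contains a convex set $K$ of volume at least $\gamma V$ and inradius at least $r$. Then, with probability at least $0.95$, the method returns a number with $|\hat V-V|\le\varepsilon V$.*

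**(C)** *Let $2^{-n}\le\gamma\le1/8$, $\varepsilon\le1/4$ and $R/r\ge4\sqrt n$. Any method that achieves (B) with at most $\gamma2^n/100$ oracle calls needs at least $c/\gamma\varepsilon^2$ uniform points, for a universal $c>0$.*

Here $\tilde O$ hides logarithmic factors. The set $K$ appears only in the proof. It need not contain the minimum, and $\Omega$ need not be smooth or connected. For example, (B) holds with $\gamma=1/m$ for a union of $m$ convex bodies of inradius at least $r$, using only the oracle for the union.

Two facts explain (B). First, when the anchor is uniform in $K$, the ratio of the biased weight of $\Omega$ to that of $K$ is a martingale in the coupling. With good probability, $K$ therefore keeps a share of order $\gamma$ at *every* level. Springs with a fixed centre have no such property. Second, the reversible walk is an electrical network, in which the copies of $K$ form a path of low resistance from $\circ$ to level $0$. By Rayleigh's monotonicity principle [20], the rest of the body can only lower that resistance.

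## Application to basins of attraction

For a basin the oracle is a quench, and the uniform points must themselves be generated. Let $C_P$ be a known bound on the Poincaré constant of the uniform measure on $\Omega$, so that $\operatorname{Var}f\le C_P\,\mathbb E|\nabla f|^2$. It bounds the relaxation time of *unbiased* diffusion in the basin. Under the hypothesis of (B), we obtain $V$ to relative error $\varepsilon$, with probability at least $0.9$, in both of the following cases.

**(D)** *If $\Omega$ is star-shaped about every point of the ball of radius $r$ at the origin, oracle calls alone suffice. Their number is polynomial in $n$, $R/r$, $C_P/r^2$, $1/\gamma$ and $1/\varepsilon$.*

**(E)** *Suppose $\Omega$ is compact and, for all $t>0$, its $t$-neighbourhood $\Omega_t$ has volume at most $\alpha(1+\beta t)^nV$. Then one uniform point suffices. The number of oracle calls is polynomial in $n$, $R/r$, $\alpha$, $\beta R$, $\beta^2C_P$, $1/\gamma$ and $1/\varepsilon$.*

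A star-shaped body whose kernel holds a fraction $\gamma$ of the volume has $C_P=O(R^2/\gamma^2)$ [9,12], and its kernel is convex. Statement (D) therefore removes the kernel oracle of Ref. [9], at the price of a polynomial rather than logarithmic dependence on $R/r$. Its proof also supplies, for star-shaped bodies, the warm start left open in Ref. [12].

The growth condition in (E) is that of Ref. [12]. The single point is free when a basin is found by quenching a uniformly random configuration, because that configuration is uniform in the basin to which it leads.

### Effect of the position of the bias centre

Moving the centres matters even for a body made of three convex pieces. For $n\ge4$, let $\mathcal B_a$ be the ball of radius $a$ in $\mathbb R^{n-2}$, and let $\Omega$ be the union of

$$
[-1,10]\times[-1,1]\times\mathcal B_1,\qquad [8,10]\times[-1,5]\times\mathcal B_1,\qquad K=[-1,10]\times[3,5]\times\mathcal B_2 .\tag{6}
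$$

A thin arm leaves the spherical core at the origin and bends into a thick one. Any walk with steps shorter than $2$ must visit the gate $[5,7]\times[-1,1]\times\mathcal B_1$ to pass between the core and $K$.

We show in the SM that the gate has probability at most $52\cdot3^{2-n/2}$ under *every* spherically symmetric bias about the origin, attractive or repulsive. Replica exchanges conserve the number of walkers on each side. An equilibrium run of the scheme of Ref. [3] with polynomially many such steps thus sees no crossing, except with exponentially small probability. Yet the core side carries almost all the weight at large coupling and almost none at zero coupling. In contrast, (E) applies with $\gamma=1/2$, $r=\beta=1$, $R=12$, $\alpha=3$ and $C_P=O(1)$.

Our results are analytical, and we report no simulations. The constants are large, and for convex bodies Eq. (5) is worse than Ref. [8]. We do not know how $\gamma$ scales for jammed packings, and it may be exponentially small. Statement (A) remains valid in that case: an over-optimistic guess for $\gamma$ can cause an undecided run, but the bound on wrong answers is unchanged.

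---

# Supplemental material

We write $|S|$ for the volume of a set, $v(a)$ for the volume of an $n$-ball of radius $a$, and $G$ for a standard Gaussian vector. We use the following standard facts.

- **Prékopa** (see [21]). A convolution of log-concave functions is log-concave.
- **Brascamp–Lieb** [21]. If a probability density is a Gaussian of covariance $\sigma^2I$ times a log-concave function, then $\operatorname{Var}f\le\sigma^2\mathbb E|\nabla f|^2$.
- **Chi-squared tail** [22]. $P(\chi_n^2>2n+3u)\le e^{-u}$.
- **Chernoff.** Take $N$ independent variables in $[0,L]$ with common mean $m\le m'$, and let $0<\eta\le1$. Their average differs from $m$ by more than $\eta m'$ with probability at most $2e^{-N\eta^2m'/3L}$.

## I. Volume computation

### A. Parameters and protocol

Set

$$
b=\frac1{200nu^2},\qquad k_j=\frac n{R^2}\big[(1+b)^j-1\big].
$$

Let $J$ be the first index with $k_J\ge(100n/r)^2$, and put $s=k_J^{-1/2}$. Since $J=O(nu^2\ln(nR/r))$, we can choose $u\ge1$ of order $\ln(nR/r)$ such that $100Je^{-u}\le1$. Then $J=\tilde O(n)$ and $r/150n\le s\le r/100n$.

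Define $\lambda_0=0$, $\lambda_j=2+1/(k_js^2)$ for $j\ge1$, and

$$
\rho_*=\frac{600}\gamma\sum_{j=0}^J(\lambda_j+2),\qquad L=\lceil2\times10^5J\rho_*\rceil,
$$

$$
\zeta_*=v(s)e^{-n-2u},\qquad \Lambda=\ln\frac{v(R)}{\zeta_*},\qquad T=\lceil\Lambda L\rceil .
$$

Because $k_j\ge nbj/R^2$, we have $\sum_{j\ge1}1/k_j=\tilde O(R^2)$. Hence

$$
L=\tilde O(n^3R^2/\gamma r^2),\qquad T=\tilde O(nL).\tag{S1}
$$

The protocol is as follows.

1. Draw $M=\lceil16/\gamma\rceil$ independent anchors, each with its own Brownian path.
2. For each anchor, start from $\zeta_j=\zeta_*$ ($j<J$) and run $T$ excursions with the update (4). Pick one of these $T$ rounds uniformly at random and freeze the weights used in it.
3. For each anchor, let $\hat U$ be the mean of $N_0$ over $\lceil12000L\ln(200M)/\gamma\varepsilon^2\rceil$ new excursions.
4. Among anchors with $\hat U\ge\gamma/120$, select the one with the largest $\zeta_0\hat U$. If there is none, return "undecided".
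5. Estimate its $H$ by the success frequency $\hat H$ from $\lceil25000/\gamma\varepsilon^2\rceil$ fresh uniform points. Return $\hat V=\zeta_0\hat U/\hat H$ if $\hat H\ge\gamma/40$, and "undecided" otherwise.

### B. Good anchors

Let $K$ be as in (B), and define

$$
Z_j^K=\int_Kq_j\,dx,\qquad \pi_j=q_j1_K/Z_j^K .
$$

For $j\ge1$, let $a_j(x)$ be the probability that the spatial proposal from $(j,x)$ lands in $K$. Put $a_0=1$.

*If $X$ is uniform in $K$, then with probability at least $1/2$ all of the following hold:*

$$
Z_j\le10Z_j^K/\gamma\quad(0\le j\le J),\tag{S2}
$$

$$
\int a_j\pi_j\ge\tfrac9{10}\quad(0\le j\le J),\qquad Z_J^K/\zeta_J\ge\tfrac9{10},\tag{S3}
$$

$$
\int\min(\pi_j,\pi_{j+1})\ge\tfrac25\quad(0\le j<J),\tag{S4}
$$

$$
Z_j\ge\zeta_*\quad(0\le j\le J).\tag{S5}
$$

We then call the anchor, with its path, *good*.

To prove this, let $Y_t=tX+B_t$, with filtration $\mathcal F_t$, and put

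$$
W_t^S=\int_Se^{Y_t\cdot x-t|x|^2/2}dx .
$$

By the Cameron–Martin formula, the law of $Y$ up to time $t$ has density $W_t^K/|K|$ relative to Wiener measure. By Bayes' rule, $X$ given $\mathcal F_{k_j}$ has density $\pi_j$. The integrand of $W_t^S$ is a martingale under Wiener measure. Changing measure gives, under the actual law and whenever $W_t^S<\infty$,

$$
\mathbb E\big[W_{t'}^S/W_{t'}^K\,\big|\,\mathcal F_t\big]=W_t^S/W_t^K\qquad(t'\ge t).\tag{S6}
$$

*Weight of $K$.* For $S=\Omega$, the martingale (S6) starts at $V/|K|\le1/\gamma$ and equals $Z_j/Z_j^K$ at time $k_j$. By Doob's maximal inequality, (S2) fails with probability at most $0.1$.

*Acceptance.* For $t>0$ let $\ell_t=W_t^K/W_t^{\mathbb R^n}$, which is the mass that $\mathcal N(Y_t/t,I/t)$ gives to $K$. By (S6) and Jensen's inequality, $\ell_t$ is a submartingale.

Given $\mathcal F_{k_j}$, the pair $(x,z)$ in a spatial move from $x\sim\pi_j$ has the same law as $\big(X,\ s^2(Y_{k_j+s^{-2}}-Y_{k_j})\big)$. Therefore

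$$
\int a_j\pi_j=\mathbb E[\ell_{k_j+s^{-2}}|\mathcal F_{k_j}]\ \ge\ \mathbb E[\ell_{k_J}|\mathcal F_{k_j}]\qquad(j\ge1).
$$

Also $\ell_{k_J}=Z_J^K/\zeta_J$.

A translation by $w$ carries out of $K$ a volume at most $\int_{\partial K}(w\cdot\nu)_+$, where $\nu$ is the outward normal. The divergence theorem, applied about the centre of the inscribed ball, gives $\operatorname{area}(\partial K)\le n|K|/r$. Hence

$$
\mathbb E[1-\ell_{k_J}]=P(X+\sqrt2\,sG\notin K)\le\frac{ns}{r\sqrt\pi}\le0.01 .
$$

Doob's inequality for the martingale $\mathbb E[1-\ell_{k_J}|\mathcal F_{k_j}]$ shows that (S3) fails with probability at most $0.1$.

*Overlap.* Fix $j<J$ and draw $X'$ from $\pi_j$ with fresh randomness. Let $\psi=\ln(\pi_{j+1}/\pi_j)$ on $K$. Write $\Delta k=b(k_j+n/R^2)$ and $\Delta B$ for the increments between the two levels. Then

$$
\psi(X)-\psi(X')=\Delta B\cdot(X-X')+\tfrac12\Delta k|X-X'|^2 .
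$$

Given $X$ and $X'$, this is Gaussian with variance $\sigma^2=\Delta k|X-X'|^2$ and mean $\sigma^2/2$.

For $j\ge1$, the pairs $(X,c_j)$ and $(X',c_j)$ have the same law, so $k_j|X-c_j|^2$ and $k_j|X'-c_j|^2$ are both $\chi_n^2$. Thus $k_j|X-X'|^2\le8n+12u$ except with probability $2e^{-u}$. This bound is trivial for $j=0$. With $|X-X'|\le2R$ it gives

$$
\sigma^2\le12b(n+u)\le0.12/u .
$$

A Gaussian exceeds its mean by $\sigma\sqrt{2u}$ with probability at most $e^{-u}$. So, except with probability $3e^{-u}$,

$$
\psi(X)-\psi(X')\le\sqrt{0.24}+0.06<\ln2.\tag{S7}
$$

Given $\mathcal F_{k_{j+1}}$, the pair $(X,X')$ has density $\pi_{j+1}(x)\pi_j(x')$. By Markov's inequality, except with probability $15e^{-u}$, this density gives mass at least $4/5$ to the set where (S7) holds. On that set $\pi_j(x)\pi_{j+1}(x')\ge\frac12\pi_{j+1}(x)\pi_j(x')$, so

$$
\int\min(\pi_j,\pi_{j+1})\ge\iint\min\{\pi_j(x)\pi_{j+1}(x'),\ \pi_{j+1}(x)\pi_j(x')\}\,dx'dx\ge\tfrac25 .
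$$

Summing over $j$, (S4) fails with probability at most $0.15$.

*Lower bound on $Z_j$.* Shrink $K$ by the factor $1-s/r$ about the centre of its inscribed ball. The anchor lies in the shrunken set except with probability $ns/r\le0.01$, and the ball of radius $s$ about it is then inside $K$. Except with probability $Je^{-u}\le0.01$, we also have $k_j|X-c_j|^2\le2n+3u$ for all $j\ge1$. Jensen's inequality on this ball gives

$$
Z_j\ge v(s)e^{-(2n+3u+1)/2}\ge\zeta_* .
$$

The failure probabilities sum to $0.37<1/2$.

### C. Resistance of the path through $K$

*One level.* For $j\ge1$, let $Q_j$ be the spatial proposal kernel and put

$$
\mathcal E_j(f)=\tfrac12\int_K\!\int_K[f(x)-f(x')]^2\,Q_j(x,dx')\,\pi_j(x)dx .
$$

We claim that every bounded $f$ admits a constant $\bar f$ with

$$
\int(f-\bar f)^2a_j\pi_j\le\lambda_j\,\mathcal E_j(f).\tag{S8}
$$

Let $p(z)$ be the probability that $x'\in K$ given $z$. Let $\pi^z$ be the law of $x'$ given $z$ and $x'\in K$. When $x\sim\pi_j$, the law of $x$ given $z$ is also $\pi^z$. The density $\varphi$ of $z$ is proportional to $p$ times a Gaussian of covariance $(k_j^{-1}+s^2)I$.

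The measure $\varphi(z)p(z)\,dz\,\pi^z(dx)$ has $x$-marginal $a_j\pi_j$. With $F(z)=\int f\,d\pi^z$, it follows that

$$
\mathcal E_j(f)=\int\varphi p\operatorname{Var}_{\pi^z}f\,dz,\qquad
\int(f-\bar f)^2a_j\pi_j=\mathcal E_j(f)+\int\varphi p\,(F-\bar f)^2dz .
$$

By Prékopa, $p$ is log-concave. Taking $\bar f$ to be the mean of $F$ under the normalised $\varphi p$, Brascamp–Lieb bounds the last term by $(k_j^{-1}+s^2)\int\varphi p\,|\nabla F|^2$.

Now $\nabla F=s^{-2}\operatorname{Cov}_{\pi^z}(f,x)$. By Brascamp–Lieb, the covariance of $\pi^z$ is at most $s^2I$. Hence $|\nabla F|^2\le s^{-2}\operatorname{Var}_{\pi^z}f$, and (S8) follows.

*All levels.* Fix a good anchor and any weights, and put $m_j=Z_j^K/\zeta_j$. Define

$$
o_j=\min(a_j\pi_j,\ a_{j+1}\pi_{j+1})\quad(j<J),\qquad o_J=a_J\pi_J .
$$

By (S3) and (S4), each $o_j$ has mass between $1/5$ and $1$. Write $\|\cdot\|_j$ for the norm of $L^2(o_j)$.

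For a bounded function $f$ on the full state space, let $f_j=f(j,\cdot)$, with constants $\bar f_j$ from (S8). Set $f_{J+1}=\bar f_{J+1}=f(\circ)$ and

$$
A_j^2=\lambda_j\mathcal E_j(f_j)\quad(1\le j\le J),\qquad A_{J+1}=0,\qquad D_j=\|f_j-f_{j+1}\|_j .
$$

The triangle inequality and (S8) give

$$
\|f_0-\bar f_1\|_0\le D_0+A_1,\qquad |\bar f_j-\bar f_{j+1}|\le\sqrt5\,(A_j+D_j+A_{j+1})\quad(1\le j\le J).
$$

Hence $\|f_0-f(\circ)\|_0\le2\sqrt5\,(\sum A_j+\sum D_j)$.

Let $P$ be the transition operator of the full walk and $\mathcal E(f)=\int f(f-Pf)\,d\mu$ its Dirichlet form. This form is a sum of non-negative contributions from all transitions. Discarding those that involve points outside $K$ leaves

$$
3\mathcal E(f)\ge\sum_{j=1}^J\frac{m_j}{\lambda_j}A_j^2+\sum_{j<J}\min(m_j,m_{j+1})D_j^2+m_JD_J^2 .
$$

The Cauchy–Schwarz inequality now yields

$$
\|f_0-f(\circ)\|_0^2\le\rho\,\mathcal E(f),\qquad \rho=60\sum_{j=0}^J\frac{\lambda_j+2}{m_j}.\tag{S9}
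$$

### D. Training the weights

For any body and anchor, Eqs. (2) and (4) give, in round $t$ and for $j<J$,

$$
\mathbb E[\zeta_j(t+1)\mid\text{past}]\le(1-1/L)\zeta_j(t)+Z_j/L .
$$

By induction,

$$
\mathbb E\zeta_j(t)\le\max(\zeta_*,Z_j)\le v(R).\tag{S10}
$$

Since $0\le N_j\le L$,

$$
\ln\Big(1+\frac{N_j-1}L\Big)\ge\ln\Big(1+\frac{N_j}L\Big)+\ln\Big(1-\frac1L\Big)\ge\frac{N_j}{2L}-\frac2L .
$$

Sum over the $T$ rounds. Jensen's inequality and (S10) give $\mathbb E\ln[\zeta_j(T)/\zeta_*]\le\Lambda$, so

$$
\sum_t\mathbb EN_j(t)\le2\Lambda L+4T\le6T .
$$

At the top level, $\mathbb EN_J\le Z_J/\zeta_J\le1$ in each round.

Let $\bar N=\sum_j\mathbb EN_j=\mathbb E_\circ\min(\tau-1,L)$, evaluated at the frozen weights. Averaging over training and the random round,

$$
\mathbb E\bar N\le7J .\tag{S11}
$$

For a good anchor, (S5) and (S10) give $\mathbb E\zeta_j\le Z_j$ for $j<J$. With (S2) and (S3), this implies $\mathbb E[1/m_j]\le10/\gamma$ for all $j$. Hence $\mathbb E\rho\le\rho_*$. Three applications of Markov's inequality show that, with probability at least $1/2$,

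$$
\bar N\le42J,\qquad\rho\le6\rho_*,\qquad\zeta_0\le6V.\tag{S12}
$$

### E. Probability of reaching the reference state

Take a good anchor and weights satisfying (S12). With $\theta=1-1/L$, define $g(\circ)=1$ and $g(\xi)=\mathbb E_\xi\theta^\tau$ elsewhere. Away from $\circ$ we have $g=\theta Pg$, so $g(g-Pg)\le0$ there. Consequently

$$
\mathcal E(g)\le1-Pg(\circ)=\mathbb E_\circ[1-\theta^{\tau-1}]\le\bar N/L .
$$

Equation (S9) then gives $\|1-g_0\|_0^2\le252J\rho_*/L<1/400$.

Let $h(x)=P_{(0,x)}(\tau\le L)$. Since $\theta^L\le1/2$, we have $1-h\le2(1-g_0)$. Therefore

$$
\int h\,o_0\ge\tfrac15-\tfrac1{10}=\tfrac1{10}.
$$

As $o_0\le1_K/|K|$, this implies $\int_Kh\ge|K|/10$. With Eq. (3),

$$
H\ge\gamma/10,\qquad U=HV/\zeta_0\ge\gamma/60.\tag{S13}
$$

### F. Proof of (A), (B) and the cost

By the Chernoff bound, except with probability $0.02$, both of the following hold:

$$
|\hat U-U|\le\tfrac\varepsilon4\max(U,\gamma/240)\quad\text{for all anchors},
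$$

$$
|\hat H-H|\le\tfrac\varepsilon4\max(H,\gamma/80)\quad\text{for the selected anchor}.
$$

Work on this event. If $\hat U\ge\gamma/120$, then $U\ge\gamma/240$, so $\hat U$ has relative error at most $\varepsilon/4$. The same holds for $\hat H$ if $\hat H\ge\gamma/40$. By Eq. (3), any returned $\hat V$ has relative error at most $\varepsilon$. This proves (A).

Under the hypothesis of (B), an anchor lies in $K$ with probability at least $\gamma$. It is then good with probability at least $1/2$, and a good anchor satisfies (S12) with probability at least $1/2$. So some anchor satisfies (S13), except with probability $(1-\gamma/4)^M\le e^{-4}<0.02$.

That anchor passes the test in step 4. Since $\zeta_0U=HV$ for every anchor, the selected one has

$$
H\ge\frac{1-\varepsilon/4}{1+\varepsilon/4}\cdot\frac\gamma{10}\ge\frac\gamma{20},
$$

and so passes the test in step 5. This proves (B).

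By (S11), step 2 takes $O(MTJ)$ moves in expectation and step 3 takes $\tilde O(MJL/\gamma\varepsilon^2)$. Step 5 takes $O(L/\gamma\varepsilon^2)$ moves. Inserting (S1) gives Eq. (5).

## II. Optimality of the number of points

To prove (C), let $K=[0,1]^n$ and divide $Q=[-2,0]^n$ into equal small cells. Form $\Omega$ by adding each cell to $K$ independently with probability $(1/p-1)2^{-n}$. Here $p$ is either $p_0=2\gamma$ or $p_1=2\gamma(1+3\varepsilon)$.

As the mesh tends to zero, $V\to1/p$ in probability, so the hypothesis of (B) holds with probability tending to one. Since $1+3\varepsilon>(1+\varepsilon)/(1-\varepsilon)$, a successful estimate identifies $p$.

Tell the algorithm that $K$, and the cell containing each sample from $Q$, belong to $\Omega$. In the limit of fine mesh the samples are independent. Each is uniform in $K$ with probability $p$ and uniform in $Q$ otherwise.

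A first query in any other cell is answered "inside" with limiting probability at most $2^{-n}/2\gamma$. With $\gamma2^n/100$ queries, the chance of any such answer is at most $1/200$. Apart from this event, the whole run can be simulated from the samples alone.

The algorithm must therefore distinguish two coins of biases $p_0$ and $p_1$. Their relative entropy per toss is at most

$$
\frac{(p_1-p_0)^2}{p_0(1-p_0)}\le24\gamma\varepsilon^2 .
$$

Pinsker's inequality then requires at least $c/\gamma\varepsilon^2$ tosses.

## III. Generating the uniform points

It suffices to produce points whose joint law is within total variation $0.05$ of independent uniform points. The success probability in (B) then remains at least $0.9$.

### A. Star-shaped bodies

Let $\kappa=1-1/n$ and $\delta=r/n^{3/2}$. Let $w$ have independent coordinates of density $\delta^{-1}\cos^2(\pi w_i/2\delta)$ on $[-\delta,\delta]$. Its Fisher information matrix is $(\pi/\delta)^2I$. Since $|nw|\le r$, star-shapedness gives $\kappa x+w\in\Omega$ for every $x\in\Omega$.

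Consider the following walk. With probability $\kappa^n/2$, move to $\kappa x+w$. With probability $1/2$, propose $(x-w)/\kappa$ and accept if it lies in $\Omega$. Otherwise stay. The factor $\kappa^n$ matches the Jacobian, so the walk is reversible for the uniform measure. Its Dirichlet form is $\kappa^nS/2\ge S/8$, where

$$
S=\mathbb E[f(x)-f(\kappa x+w)]^2 .
$$

Put $F(x)=\mathbb E_wf(\kappa x+w)$. Jensen's inequality gives $\mathbb E(f-F)^2\le S$. Differentiating the density of $w$ and applying Cauchy–Schwarz gives $\mathbb E|\nabla F|^2\le(\pi/\delta)^2S$. Thus

$$
\operatorname{Var}f\le2\,\mathbb E(f-F)^2+2\operatorname{Var}F\le2(1+\pi^2C_P/\delta^2)\,S .
$$

The inverse spectral gap is therefore $O(1+n^3C_P/r^2)$. The holding probability exceeds $0.3$, which keeps the spectrum away from $-1$.

The uniform law on the inner ball has density at most $(R/r)^n$ relative to equilibrium. Independent runs of $\tilde O(n+n^4C_P/r^2)$ steps from that ball therefore supply the required points. This proves (D).

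### B. One uniform starting point

We use the full proximal chain [17] with $\sigma=1/n\beta$. It draws $z=x+\sigma G$ and then samples $\mathcal N(z,\sigma^2I)$ until the result lies in $\Omega$. Let $p(z)$ be the success probability of one trial. Started from the given point, the chain is stationary, and $z$ has density $p/V$.

*Cost of a step.* By Gaussian isoperimetry, $p(z)\ge\eta$ implies that $\mathcal N(z,\sigma^2I)$ gives mass at least $1/2$ to $\Omega_t$, where $t=\sigma\sqrt{2\ln(1/\eta)}$. Integrating over $z$,

$$
|\{p\ge\eta\}|\le2|\Omega_t|\le2\alpha Ve^{\sqrt{2\ln(1/\eta)}}\le2e\alpha V\eta^{-1/2}.
$$

Hence

$$
P(p(z)<\eta)\le V^{-1}\int_0^\eta|\{p>y\}|\,dy\le4e\alpha\sqrt\eta .
$$

For a run of $N$ steps, choose $\eta=(2000\alpha N)^{-2}$. Except with probability $0.01$, we have $p\ge\eta$ throughout. Capping the total number of trials at $100N/\eta$ adds at most $0.01$ to the failure probability.

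*Independence.* We recall the contraction argument for this chain [17]. For a function $F(z)$, put $(AF)(x)=\mathbb EF(x+\sigma G)$. Gaussian integration by parts gives $|\nabla AF|^2\le\operatorname{Var}(F|x)/\sigma^2$, so

$$
\operatorname{Var}AF\le(C_P/\sigma^2)(\operatorname{Var}F-\operatorname{Var}AF).
$$

The transition operator $AA^*$ therefore has norm at most $(1+\sigma^2/C_P)^{-1}$ on functions of mean zero.

Given the past and a value of $z$ with $p(z)\ge\eta$, the next point has density at most $(R/\sigma)^n/\eta$ relative to uniform. After $\tilde O(n+n^3\beta^2C_P)$ further steps, its conditional law is uniform to any prescribed inverse-polynomial accuracy. Recording points at this spacing proves (E).

## IV. The three-piece body

Write $x=(a,w)\in\mathbb R^2\times\mathbb R^{n-2}$ and $y=|x|^2$. The volume per unit $y$ of a set $S\times\mathcal B_d$ is

$$
C_n\int_S(y-|a|^2)^{(n-4)/2}\,1\{0\le y-|a|^2\le d^2\}\,da,
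$$

where $C_n$ depends only on $n$. For the gate this vanishes unless $25\le y\le51$, and it never exceeds $4C_n$.

For $K$ and the same range of $y$, keep only the points with $a_1>0$, $3\le a_2\le4$ and $3\le y-|a|^2\le4$. For each such $a_2$, the allowed values of $a_1^2$ form a unit interval inside $[5,39]$. The allowed values of $a_1$ therefore span a length of at least $1/13$. So the volume of $K$ per unit $y$ is at least $C_n3^{(n-4)/2}/13$.

On every sphere about the origin, the ratio of gate to $K$ is thus at most $52\cdot3^{2-n/2}$. The same bound follows under any radial bias.

Each piece in Eq. (6) is convex and contains a unit ball, so its $t$-neighbourhood is at most $(1+t)^n$ times larger. This gives $\alpha=3$ and $\beta=1$. The thin pieces together have volume $30|\mathcal B_1|$, while $|K|\ge88|\mathcal B_1|$, so $\gamma=1/2$ is admissible.

Finally, each piece is convex with bounded diameter, so it has a Poincaré constant $O(1)$ by the Payne–Weinberger inequality. Each thin piece $S$ has a fixed fraction of its volume in the next piece $S'$. For any constant $c$, it follows that

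$$
\int_S(f-c)^2\le O(1)\Big[\int_S|\nabla f|^2+\int_{S'}(f-c)^2\Big].
$$

Taking $c$ to be the mean of $f$ on $K$ and applying this twice gives $C_P=O(1)$.
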